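# On the classification of Dixmier algebras quantizing a nilpotent cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a complex semisimple Lie algebra. The orbit method attaches Dixmier algebras $\mathcal A_\lambda$ to covers of coadjoint orbits. We solve the inverse problem, up to Harish-Chandra bimodules of rank one, for all Dixmier algebras whose associated graded algebra is a commutative domain, not necessarily normal. Each such algebra is an order in the endomorphism ring of a rank one module over some $\mathcal A_\lambda$, and the equivalence classes with a given nilpotent cover form an affine space. As a corollary, in every type, the primitive ideal of a $1$-dimensional representation of a finite $W$-algebra is related by a Harish-Chandra bimodule to an ideal induced from a unipotent ideal. The main step is a normalization theorem for quantizations of non-normal surfaces.

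## 1. Introduction

**1.1.** Let $\mathfrak g$ be a semisimple Lie algebra over $\mathbb C$ and $G$ the corresponding simply connected group. We filter $\mathcal U=U(\mathfrak g)$ so that $\mathfrak g$ has degree $2$. A *Dixmier algebra* is an algebra $A$ with a rational $G$-action and an equivariant homomorphism $\mathcal U\to A$ inducing the differential of this action. One requires that $A$ be a finitely generated $\mathcal U$-module with finite $G$-multiplicities.

Vogan [Vo] conjectured that completely prime Dixmier algebras correspond bijectively to possibly ramified covers of coadjoint orbits. McGovern showed that this fails as stated, see [McG]. One direction of the correspondence is now understood. Let $\widetilde{\mathbb O}$ be a connected equivariant cover of a nilpotent orbit $\mathbb O$, and put $X=\operatorname{Spec}\mathbb C[\widetilde{\mathbb O}]$. Losev [L3] classified the filtered quantizations $\mathcal A_\lambda$ of $\mathbb C[X]$, where $\lambda$ runs over a vector space $\mathfrak P$. By [LMM, Theorem 7.8.1], covers of coadjoint orbits inject into the set of these Dixmier algebras. This paper concerns the opposite direction.

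We call a Dixmier algebra $A$ *orbital* if it is equipped with a $G$-stable $\mathbb Z_{\ge0}$-filtration such that $\mathcal U\to A$ is filtered and $\operatorname{gr}A$ is a commutative domain, finite over $S(\mathfrak g)$. The normalization of $\operatorname{gr}A$ is then $\mathbb C[X]$ for a cover $\widetilde{\mathbb O}$, which we call the cover of $A$. These algebras go back to Mœglin [Mo]. The classification of [L3] applies only when $\operatorname{gr}A$ is normal.

Two orbital algebras $A,A'$ with the same cover are *linked* if there is a filtered Harish-Chandra $A$-$A'$-bimodule $P$ such that $\operatorname{gr}P$ is isomorphic to a nonzero graded $G$-stable sub-bimodule of $\mathbb C[X]$.

**Theorem 1.** *Let $A$ be an orbital Dixmier algebra with cover $\widetilde{\mathbb O}$.*

1. *The algebra $A$ is linked to some $\mathcal A_\lambda$. The linking bimodule $P$ can be chosen so that $A\subset\operatorname{End}_{\mathcal A_\lambda}(P)$ and the quotient has associated variety in $\overline{\mathbb O}\setminus\mathbb O$.*
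2. *Linkage is an equivalence relation. The classes of algebras with cover $\widetilde{\mathbb O}$ are parameterized by an affine space of dimension $\dim\mathfrak P$.*

The affine space is described in Theorem 5.3.

A $1$-dimensional representation of a finite $W$-algebra determines a primitive ideal of $\mathcal U$, called a *Losev–Premet ideal*. For classical $\mathfrak g$, Topley [To] proved Losev's conjecture that these ideals are exactly the ones given by the orbit method of [L3]. Goodwin, Topley and Westaway [GTW] proved that they are induced from rigid orbits. Both statements fail in exceptional types, see [Pr] and [BG]. The following weaker conclusion holds in all types.

**Theorem 2.** *Let $I$ be a Losev–Premet ideal. There is an irreducible Harish-Chandra bimodule whose left annihilator is $I$ and whose right annihilator is parabolically induced from a Levi subalgebra $\mathfrak l$. The inducing ideal is the unipotent ideal of a birationally rigid cover, twisted by a character of $\mathfrak l$.*

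Our strategy comes from Matvieievskyi [Ma]. He showed that for classical $\mathfrak g$ every equivariant quantization of $\mathbb O$ lifts to the normalization of $\overline{\mathbb O}$. His method is to treat the codimension $2$ orbits locally, where the Kraft–Procesi list of singularities is available, and then to extend over the rest by the Cohen–Macaulay property. For covers, and in exceptional types, the local lift need not exist. We show that it always exists after twisting by a line bundle.

**Theorem 3.** *Let $S$ be the coordinate ring of a Kleinian singularity or of $\mathbb C^2$, positively graded so that the Poisson bracket has degree $-2$. Let $A$ be a filtered algebra with $[A_{\le i},A_{\le j}]\subset A_{\le i+j-2}$, such that $\operatorname{gr}A$ is a graded Poisson subalgebra of finite codimension in $S$. Then $A$ has finite codimension in $\operatorname{End}_{\mathcal A}(P)$, for a filtered quantization $\mathcal A$ of $S$ and a right ideal $P\subset\mathcal A$.*

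For $S=\mathbb C[x,y]$ it follows that $A$ has finite codimension in an algebra Morita equivalent to the Weyl algebra. If $A$ is simple, the two algebras coincide. The ideals $P$ themselves were studied in [BW] and [BGK].

**Remark 1.1.** Linkage cannot be replaced by isomorphism. For $\mathfrak{sl}_2$ and the cover $\mathbb C^2\setminus\{0\}$ there is an orbital algebra for every half-integral central character, while the only $\mathcal A_\lambda$ is the Weyl algebra. Similarly, six rigid orbits in exceptional types carry more than one multiplicity-free primitive ideal [Pr], although $\mathfrak P=0$. In each example Theorem 1 shows that all these algebras are linked.

**1.2.** Section 2 fixes the language and recalls the classification of quantizations. In Section 3 we prove Theorem 3. The argument is modelled on Mori's bend-and-break and uses noncommutative Hilbert schemes in the spirit of [AZ]. In Section 4 we construct bimodules on $\widetilde{\mathbb O}$ and show that the existence of global sections is decided in codimension $2$. This adapts the extension arguments of [Ma] and [L4] to non-normal algebras. Theorem 1 is proved in Section 5, and Theorem 2 in Section 6.

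## 2. Quantizations and bimodules

### 2.1. Line bundles and bridges

Let $Y$ be a smooth symplectic variety with a $\mathbb C^\times$-action for which the bracket has degree $-2$. A *quantization* of $Y$ is a graded sheaf $\mathcal D$ of flat and complete $\mathbb C[[\hbar]]$-algebras with $\deg\hbar=1$, together with an isomorphism $\mathcal D/\hbar=\mathcal O_Y$. We require that $[\mathcal D,\mathcal D]\subset\hbar^2\mathcal D$ and that $\hbar^{-2}[\cdot,\cdot]$ induce the Poisson bracket. Sections over a $\mathbb C^\times$-stable open set $V$ are always taken degree by degree:
$$\Gamma(V,\mathcal F)=\bigoplus_k\varprojlim_n\Gamma(V,\mathcal F/\hbar^n)_k .$$
We pass between filtered objects and graded $\mathbb C[\hbar]$-modules by the Rees construction.

A *line bundle* over $\mathcal D$ is a flat and complete graded left $\mathcal D$-module $\mathcal L$ such that $\mathcal L/\hbar$ is a line bundle. Put
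$$\mathcal L^\vee=\mathcal Hom_{\mathcal D}(\mathcal L,\mathcal D),\qquad \mathcal E(\mathcal L)=\mathcal End_{\mathcal D}(\mathcal L)^{op}=\mathcal L^\vee\otimes_{\mathcal D}\mathcal L .$$
The sheaf $\mathcal E(\mathcal L)$ is again a quantization of $Y$. An isomorphism of quantizations $\mathcal D'\cong\mathcal E(\mathcal L)$ makes $\mathcal L$ an *invertible* $\mathcal D$-$\mathcal D'$-bimodule. We call such a bimodule a *bridge* if $\mathcal L/\hbar\cong\mathcal O_Y$ as a graded module. Duals and tensor products of bridges are bridges.

Let $I_n(\mathcal L)$ be the image of $\Gamma(Y,\mathcal L/\hbar^n)$ in $\Gamma(Y,\mathcal L/\hbar)$, and put $I_\infty(\mathcal L)=\bigcap_nI_n(\mathcal L)$. In all our examples $\Gamma(Y,\mathcal L/\hbar)$ has finite-dimensional graded components. By the Mittag-Leffler condition, $I_\infty(\mathcal L)=\Gamma(Y,\mathcal L)/\hbar$.

Let $K_n(\mathcal L)$ be the kernel of the map $H^1(Y,\mathcal L/\hbar)\to H^1(Y,\mathcal L/\hbar^n)$ induced by $\hbar^{n-1}$.

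**Lemma 2.1.** *We have $0=K_1\subset K_2\subset\cdots$. Up to a grading shift, there are natural isomorphisms $K_{n+1}/K_n\cong I_n/I_{n+1}$.*

*Proof.* Put $P_n=\Gamma(Y,\mathcal L/\hbar^n)$. The connecting homomorphism identifies $K_n$ with the cokernel of $P_n\to P_{n-1}$. The exact sequence
$$0\to P_n\xrightarrow{\ \hbar\ }P_{n+1}\to I_{n+1}\to0$$
maps to the same sequence with $n$ replaced by $n-1$. Since $I_{n+1}\to I_n$ is injective, the snake lemma gives the claim. ∎

### 2.2. Orbital Dixmier algebras

Let $A$ be orbital and $B=\operatorname{gr}A$. The algebra $B^G$ is a finite-dimensional domain, so $B^G=\mathbb C$. Hence $\operatorname{Spec}B$ is finite over the closure of a nilpotent orbit $\mathbb O$. It has an open orbit $\widetilde{\mathbb O}$ covering $\mathbb O$, and its normalization is $X$.

The commutator induces a bracket of degree $-1$ on $B$. This bracket vanishes on $\mathfrak g$, and $B$ is algebraic over the image of $S(\mathfrak g)$, so it vanishes identically. The bracket of degree $-2$ is the standard one, for the same reason. Thus the microlocalization $\mathcal D_A$ of $A$ is a quantization of $\widetilde{\mathbb O}$. It is *Hamiltonian*: it is $G$-equivariant and has a quantum comoment map $\Phi$.

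A bridge $\mathcal P$ between Hamiltonian quantizations is *equivariant* if it is a $G$-equivariant bimodule and
$$\Phi(\xi)p-p\,\Phi'(\xi)=\hbar^2\,\xi\cdot p\qquad(\xi\in\mathfrak g,\ p\in\mathcal P).$$
The spaces $I_n(\mathcal P)$ and $K_n(\mathcal P)$ are then $G$-equivariant $S(\mathfrak g)$-modules. We call $\mathcal P$ *algebraic* if $\mathbb C[X]/I_\infty(\mathcal P)$ is supported on $\overline{\mathbb O}\setminus\mathbb O$. For example, $\mathcal D_A$ is algebraic, because $I_\infty(\mathcal D_A)\supset B$.

A bimodule linking $A$ and $A'$ microlocalizes to an algebraic equivariant bridge between $\mathcal D_A$ and $\mathcal D_{A'}$. Conversely, if $\mathcal P$ is such a bridge, then $P=\Gamma(\mathcal P)/(\hbar-1)$ links $A$ and $A'$.

### 2.3. Quantizations of conical symplectic singularities

A two-dimensional conical symplectic singularity has the form $\Sigma=\mathbb C^2/\Delta$, with $\Delta\subset SL_2(\mathbb C)$ finite and possibly trivial. The grading is given by positive rational weights of the two coordinates, with sum $2$. If the weights differ, then $\Delta$ is cyclic.

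Put $U=\Sigma\setminus\{0\}$, let $\widetilde\Sigma$ be the minimal resolution, and set $\mathfrak h=H^2(\widetilde\Sigma,\mathbb C)$. The classes of the exceptional curves are the simple roots of a simply laced root system. Let $\Lambda$ be its root lattice and $W$ its Weyl group, and put $W^a=W\ltimes\Lambda$. The weight lattice is $\operatorname{Pic}\widetilde\Sigma$, and its quotient by $\Lambda$ is $\operatorname{Pic}U$.

The variety $X$ is a conical symplectic singularity, and in particular it is Cohen–Macaulay. For each codimension $2$ leaf $\mathcal L_k$ of $X$, let $\mathfrak h_k$ be the space attached to its slice. We use the following results of Namikawa and Losev, see [L3, Lemma 2.8, Theorem 3.4, Remark 3.6] and [L4, Section 2.3].

**Proposition 2.2.**

1. *Let $\mathcal D_\nu$ be the quantization of $\widetilde\Sigma$ with period $\nu\in\mathfrak h$. Taking global sections identifies $\mathfrak h/W$ with the set of filtered quantizations of $\mathbb C[\Sigma]$.*
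2. *We have $\mathfrak P=\mathfrak P_0\oplus\bigoplus_k\mathfrak h_k^{\pi_1(\mathcal L_k)}$, where $\mathfrak P_0=H^2(X^{reg},\mathbb C)$. The $\mathcal A_\lambda$ are the specializations of one algebra that is flat over $\mathbb C[\mathfrak P]$. If $\mathcal A_\lambda\cong\mathcal A_{\lambda'}$ as quantizations, then $\lambda_0=\lambda'_0$.*
3. *The slice of $\mathcal A_\lambda$ at a point of $\mathcal L_k$ has parameter $\lambda_k$.*
4. *If $X$ is the nilpotent cone of a simply laced simple Lie algebra, then $\mathfrak P$ is the space $\mathfrak h$ of the subregular slice. In this case $\mathcal A_\nu$ is the central reduction $\mathcal U_\nu$.*

We also write $\mathcal D_\nu$ for the restriction to $U$. Every $\varpi\in\operatorname{Pic}\widetilde\Sigma$ quantizes to an invertible $\mathcal D_{\nu+\varpi}$-$\mathcal D_\nu$-bimodule on $\widetilde\Sigma$ [BPW, Section 5.1]. We call its restriction to $U$ a *translation bimodule*.

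## 3. Quantizations of a punctured Kleinian singularity

### 3.1. Algebraic line bundles

Put $S=\mathbb C[\Sigma]$. Choose a homogeneous system of parameters in $S$, and let $U=U_1\cup U_2$ be the corresponding affine cover, with intersection $U_{12}$. Cohomology on $U$ is computed from this cover. Pulling back to $\mathbb C^2\setminus\{0\}$, we see that
$$H^1(U,\mathcal O)_j=0\qquad\text{for } j\ge0. \tag{1}$$

A line bundle $\mathcal L$ over a quantization of $U$ is *algebraic* if $I_\infty(\mathcal L)$ has finite codimension in $\Gamma(U,\mathcal L/\hbar)$. This applies in particular to the quantization itself. A quantization $\mathcal D$ is *full* if $I_\infty(\mathcal D)=S$. By Proposition 2.2(1), the full quantizations are the $\mathcal D_\nu$.

Translation bimodules are algebraic. This follows from Lemma 2.1, because line bundles on $\widetilde\Sigma$ have finite-dimensional $H^1$.

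Let $\mathcal D$ be algebraic. Put $R=\Gamma(U,\mathcal D)$ and $B=R/\hbar R\subset S$. The algebra $B$ is finitely generated, and $\operatorname{Spec}B\setminus\{0\}=U$. So $R$ is a noetherian domain and $\mathcal D$ is its microlocalization.

**Lemma 3.1.** *Let $\mathcal L$ be an algebraic line bundle over $\mathcal D$. Then $\mathcal L^\vee$ and $\mathcal E(\mathcal L)$ are algebraic. A tensor product of algebraic invertible bimodules between algebraic quantizations is algebraic.*

*Proof.* For any line bundle, $I_\infty(\mathcal L)$ is a $B$-submodule of the finitely generated module $\Gamma(U,\mathcal L/\hbar)$. It has finite codimension if and only if it generates $\mathcal L/\hbar$ on $U$. In that case $P=\Gamma(\mathcal L)$ is a finitely generated $R$-module with microlocalization $\mathcal L$. Microlocalization is exact, so $\operatorname{Hom}_R(P,R)$ microlocalizes to $\mathcal L^\vee$. Hence $\mathcal L^\vee$ is algebraic. The remaining claims follow by multiplying sections. ∎

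### 3.2. The normalization theorem

**Theorem 3.2.** *For every algebraic quantization $\mathcal D$ of $U$ there is an algebraic line bundle $\mathcal L$ such that $\mathcal E(\mathcal L)$ is full.*

*Proof.* We choose a left ideal of $R$ that is as large as possible in an asymptotic sense. If the corresponding $\mathcal E(\mathcal L)$ is not full, the ideal moves in a complete family, and this gives a contradiction.

*Step 1: an invariant of left ideals.* For a graded space $M$ put $h_M(s)=\sum_k\dim M_k\,e^{-ks}$. Write $h_S=\kappa s^{-2}+O(s^{-1})$. For a nonzero graded left ideal $J\subset R$, the function $h_J=h_{J/\hbar J}/(1-e^{-s})$ is meromorphic at $0$. The computations below show that its leading term is $\kappa s^{-3}$. Let $\beta(J)$ be the coefficient of $s^2$ in $\log(s^3h_J/\kappa)$. It does not change under grading shifts or finite-dimensional modifications of $J$.

Suppose first that $J$ is saturated, that is, $R/J$ has no $\hbar$-torsion. Then $J/\hbar J$ is a homogeneous ideal of $B$. It restricts to a line bundle $\ell$ on $U$, because $\mathbb C^\times$ has no fixed points there. Let $\delta$ be its codimension in $\Gamma(U,\ell)$. Then
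$$\beta(J)=\beta_\ell-\delta/\kappa, \tag{2}$$
where $\beta_\ell$ depends only on the class of $\ell$ in the finite group $\operatorname{Pic}U$. So $\beta$ attains a maximum on saturated ideals.

For general $J$, write $J=\hbar^jJ'$ with $J'\not\subset\hbar R$, and let $J''$ be the saturation of $J'$. The module $J''/J'$ is the $\hbar$-torsion of $R/J'$, so it embeds in $R/(J'+\hbar^mR)$ for large $m$. The latter has a finite filtration by $B$-modules of dimension at most $1$. Therefore $h_{J''}-h_{J'}=c/s+O(1)$ with $c\ge0$, and $c=0$ only if $J''/J'$ is finite-dimensional. Since $\beta(J'')=\beta(J)+c/\kappa$, we obtain the following statement.

> $(*)$ The function $\beta$ attains a maximum on all nonzero graded left ideals. If $\beta(J)$ is maximal, then $J/\hbar J$ restricts to a line bundle on $U$.

Fix a saturated $J$ with maximal $\beta$. Its microlocalization $\mathcal L\subset\mathcal D$ is an algebraic line bundle. By (2) we may assume that $J=\Gamma(\mathcal L)$. Put $\mathcal E=\mathcal E(\mathcal L)$, and suppose that $\mathcal E$ is not full.

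*Step 2: a deformation of $\mathcal L$.* By (1), multiplication by $\hbar$ maps $H^1(\mathcal E)_{j-1}$ onto $H^1(\mathcal E)_j$ for all $j\ge0$. Some element of $S_k$ with $k\ge1$ does not lift to $\Gamma(\mathcal E)$. It gives a nonzero class in $H^1(\mathcal E)_{k-1}$ that is killed by $\hbar$. Dividing this class by $\hbar^{k-1}$, we obtain
$$0\ne c\in H^1(\mathcal E)_0,\qquad \hbar^kc=0 .$$

Put $V_i=\mathcal E(U_i)[\hbar^{-1}]_0$ for $i=1,2,12$. Since $c$ is $\hbar$-torsion, it is represented by a cocycle $a_1-b_1\in\mathcal E(U_{12})_0$ with $a_1\in V_1$ and $b_1\in V_2$. The surjectivity above also gives
$$V_{12}=V_1+V_2+\mathcal E(U_{12})_0 .$$
We can therefore choose, order by order in $t$, series
$$a=1+ta_1+\cdots\in V_1[[t]],\qquad b=1+tb_1+\cdots\in V_2[[t]]$$
such that $ab^{-1}\in\mathcal E(U_{12})_0[[t]]$.

Let $\mathcal L_n\subset\mathcal L[\hbar^{-1}][t]/(t^n)$ be the subsheaf equal to $\mathcal L[t]a$ on $U_1$ and to $\mathcal L[t]b$ on $U_2$. The $\mathcal L_n$ form a flat formal deformation of $\mathcal L$, and the class of the first order deformation $\mathcal L_2$ is $\pm c$. The deformation becomes constant after inverting $\hbar$.

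*Step 3: a deformation of $J$.* The kernel of $\hbar$ on $H^1(\mathcal L)$ is $\Gamma(U,\mathcal L/\hbar)/I_\infty(\mathcal L)$, up to a shift. It is finite-dimensional, and the same holds for $\mathcal L^\vee$ by Lemma 3.1. So there is $k_1\ge0$ such that $H^1(\mathcal L)$ and $H^1(\mathcal L^\vee)$ have no $\hbar$-torsion in degrees at least $k_1$.

The obstruction to lifting a section of $\mathcal L_n$ to $\mathcal L_{n+1}$ lies in $H^1(\mathcal L)$. It vanishes after inverting $\hbar$. Hence every section of degree at least $k_1$ lifts. The same is true for the duals $\mathcal L_n^\vee$.

In particular, the map $\hbar^{k_1}:\mathcal L\to\mathcal D$ lifts to a compatible system of maps $\mathcal L_n\to\mathcal D[t]/(t^n)$. It sends $\bigoplus_{k\ge k_1}\varprojlim_n\Gamma(\mathcal L_n)_k$ isomorphically onto a graded left ideal $J_t\subset R\otimes\mathbb C[[t]]$. Each graded component of $J_t$ is a direct summand, and the reduction modulo $t$ is $J_0=\hbar^{k_1}J_{\ge k_1}$. Thus $\beta(J_0)$ is maximal. Up to a shift, $J_t/t^2J_t$ microlocalizes to $\mathcal L_2$.

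*Step 4: a complete family.* The ideal $J_t$ defines a $\mathbb C((t))$-point of $\prod_{k\le m}\operatorname{Gr}(R_k)$. Let $T_m$ be its Zariski closure. The varieties $T_m$ are irreducible and projective, and the maps $T_{m+1}\to T_m$ are surjective. A compatible sequence of points defines a left ideal with the same Hilbert function as $J_0$.

All such ideals are generated in degrees bounded by a single number $m_0$. To see this, pass to the associated graded for the $\hbar$-adic filtration, which is an ideal of $B[\hbar]$. Write $B[\hbar]$ as a quotient of a polynomial ring, and pass to initial ideals. There are only finitely many monomial ideals with a given Hilbert function [Mac].

Consequently $T_{m+1}\to T_m$ is bijective for $m\ge m_0$, and all these varieties have the same normalization. Let $T$ be a projective resolution of it. Then $T$ carries a flat family of graded left ideals $\mathcal J\subset R\otimes\mathcal O_T$. By the valuative criterion, $J_t$ is the pullback of $\mathcal J$ along an arc $\operatorname{Spec}\mathbb C[[t]]\to T$. Let $t_0\in T$ be the center of the arc.

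*Step 5: the family is constant on $U$.* Every member of the family has maximal $\beta$. The sheaf $\mathcal J/\hbar\mathcal J$ is flat over $T$, so by $(*)$ it restricts to a line bundle on $U\times T$. On $(\mathbb C^2\setminus\{0\})\times T$, all line bundles come from $T$ and all regular units are constant. After twisting $\mathcal J$ by a line bundle on $T$, we may thus assume that $\mathcal J/\hbar\mathcal J$ is equivariantly isomorphic on $U\times T$ to the constant family.

We extend this isomorphism to the microlocalizations modulo $\hbar^n$ by induction on $n$, keeping it equal to the identity at $t_0$. The obstruction to passing from $n$ to $n+1$ lies in
$$H^1(U\times T,\mathcal O)_{-n}=\big(H^1(U,\mathcal O)_{-n}\otimes H^0(T,\mathcal O)\big)\oplus\big(S_{-n}\otimes H^1(T,\mathcal O)\big)=H^1(U,\mathcal O)_{-n}.$$
It is determined by its restriction to $t_0$, where it vanishes. The extended isomorphism is again the identity at $t_0$, because $S_{-n}=0$.

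So the microlocalization of $\mathcal J$ is constant. Pulling back along the arc shows that $\mathcal L_2$ is a trivial deformation. This contradicts $c\ne0$. ∎

*Proof of Theorem 3.* The microlocalization $\mathcal D$ of $A$ is algebraic. Take $\mathcal L$ as in Theorem 3.2, and put
$$\mathcal A=\Gamma(\mathcal E(\mathcal L))/(\hbar-1),\qquad P=\Gamma(\mathcal L)/(\hbar-1).$$
A nonzero section of $\mathcal L^\vee$ embeds $P$ into $\mathcal A$ as a right ideal. An endomorphism of the right $\mathcal A$-module $P$ raises the good filtration by a bounded amount, so it microlocalizes. Hence $\operatorname{End}_{\mathcal A}(P)=\Gamma(\mathcal D)/(\hbar-1)$. The associated graded of this algebra lies between $\operatorname{gr}A$ and $S$. ∎

### 3.3. Rigidity of bridges

**Lemma 3.3.** *A bridge $\mathcal T$ from a full quantization $\mathcal D$ to itself is isomorphic to $\mathcal D$ as a left module.*

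*Proof.* Lift $1\in\mathcal O$ to degree zero generators $p_i\in\mathcal T(U_i)$. Define automorphisms $\phi_i$ of $\mathcal D|_{U_i}$ by $p_ia=\phi_i(a)p_i$. We have $p_1=gp_2$ with $g\in1+\hbar\mathcal D(U_{12})$. Then $\phi_1=\operatorname{Ad}(g)\phi_2$, so $\phi_1\equiv\phi_2\pmod{\hbar^3}$.

Suppose that $\phi_i\equiv\mathrm{id}+\hbar^mv_i\pmod{\hbar^{m+1}}$ for some $m\ge1$. Then $v_i$ is a symplectic vector field of degree $-m$. It corresponds to a closed $1$-form of degree $2-m$. If $m\ne2$, contraction with the Euler field shows that $v_i=\{f_i,\cdot\}$ for a unique $f_i$ of degree $2-m$. We remove the $v_i$ as follows.

- If $m=1$, then $v_1=v_2$ on $U_{12}$, and the $f_i$ glue to $f\in S_1$. Lift $f$ to $\tilde f\in\Gamma(\mathcal D)_1$, and twist the right action by $\exp(-\hbar^{-1}\operatorname{ad}\tilde f)$. The left module does not change.
- If $m=2$, the $v_i$ glue and give a $1$-form of degree $0$ on $U$. Its pullback extends to $\mathbb C^2$, so it is zero.
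- If $m\ge3$, lift $f_i$ to $\tilde f_i\in\mathcal D(U_i)_{2-m}$ and replace $p_i$ by $(1-\hbar^{m-2}\tilde f_i)p_i$.

The process converges, and in the limit $\phi_i=\mathrm{id}$. Then $g$ is central, has degree $0$, and is congruent to $1$. So $g=1$, and the $p_i$ glue to a generator. ∎

**Corollary 3.4.** *Let $\mathcal D$ and $\mathcal D'$ be algebraic quantizations, each admitting an algebraic bridge to the same $\mathcal D_\nu$. Then every bridge between $\mathcal D$ and $\mathcal D'$ is algebraic.*

*Proof.* Let $\mathcal P_1,\mathcal P_2$ be the given bridges, and let $\mathcal P$ be a bridge between $\mathcal D$ and $\mathcal D'$. By Lemma 3.3, $\mathcal T=\mathcal P_1^\vee\otimes\mathcal P\otimes\mathcal P_2$ is algebraic. By Lemma 3.1, so is $\mathcal P=\mathcal P_1\otimes\mathcal T\otimes\mathcal P_2^\vee$. ∎

## 4. Quantizations of nilpotent covers

### 4.1. Restriction to slices

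We recall Hamiltonian reduction, following [GG] and [Gi]. Let $e'\in\overline{\mathbb O}$. Include it in an $\mathfrak{sl}_2$-triple with centralizer $Q'$ and Slodowy slice $\mathcal S$, and let $\chi\in\mathfrak g^*$ correspond to $e'$. Using the grading defined by the triple, put
$$\mathfrak m=\mathfrak g_{\le-2},\qquad \mathfrak m_\chi=\{\xi-\chi(\xi):\xi\in\mathfrak m\},\qquad N=\exp\mathfrak g_{\le-1}.$$
For a $G$-equivariant right module $M$ over the Rees algebra $\mathcal U_\hbar$, killed by a power of $\hbar$, set $M_\dagger=(M/M\mathfrak m_\chi)^N$.

The action map $G\times\mathcal S\to\mathfrak g^*$ is smooth, and $N\times\mathcal S\cong\chi+\mathfrak m^\perp$. If $\hbar M=0$, it follows that $M$ has no higher Koszul homology with respect to $\mathfrak m_\chi$, and that $M/M\mathfrak m_\chi\cong\mathbb C[N]\otimes M|_{\mathcal S}$. By dévissage, higher Koszul homology vanishes for every $M$, and $\bullet_\dagger$ is exact.

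Let $\mu:X\to\mathfrak g^*$ be the moment map. The same construction takes equivariant sheaves on $\widetilde{\mathbb O}$ to sheaves on $\mu^{-1}(\mathcal S)\cap\widetilde{\mathbb O}$. It commutes with global sections. Indeed, the cohomology groups of an equivariant sheaf are equivariant modules, so the spectral sequence of the Koszul resolution degenerates. Passing to the limit over the powers of $\hbar$, we see that $\bullet_\dagger$ takes Hamiltonian quantizations to quantizations, and equivariant bridges to bridges. The results are $Q'$-equivariant and graded by the Kazhdan action.

Suppose now that $Ge'$ has codimension $2$ in $\overline{\mathbb O}$. Then
$$\mu^{-1}(\mathcal S)=\bigsqcup_{x\in\mu^{-1}(e')}\Sigma_x .$$
Each $\Sigma_x$ is a two-dimensional conical symplectic singularity with vertex $x$, and it meets $\widetilde{\mathbb O}$ in $U_x=\Sigma_x\setminus\{x\}$. Write $\mathcal P_x$ for the restriction of $\mathcal P_\dagger$ to $U_x$. The properties above give
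$$I_n(\mathcal P)|_{\mathcal S}=\prod_{x\in\mu^{-1}(e')}I_n(\mathcal P_x). \tag{3}$$

### 4.2. Finite $W$-algebras and equivariant bridges

Write $\widetilde{\mathbb O}=G/H$, with base point over $e\in\mathbb O$. Let $\mathcal W$ be the finite $W$-algebra of $e$, and let $Q_H$ be the centralizer in $H$ of an $\mathfrak{sl}_2$-triple through $e$. Its Lie algebra $\mathfrak q$ embeds in $\mathcal W$.

By [L1, Theorem 1.1], Hamiltonian quantizations of $\widetilde{\mathbb O}$ correspond bijectively to $Q_H$-stable characters $\eta:\mathcal W\to\mathbb C$. The character is recovered by applying $\bullet_\dagger$ with $e'=e$ and restricting to the base point. For the comparison of the two constructions of restriction, see [L2, Section 3.5]. Put
$$\theta(\mathcal D)=\eta|_{\mathfrak q}\in(\mathfrak q^*)^{Q_H}.$$

**Proposition 4.1.** *An equivariant bridge between Hamiltonian quantizations $\mathcal D$ and $\mathcal D'$ exists if and only if $\theta(\mathcal D)=\theta(\mathcal D')$.*

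*Proof.* Let $\mathcal P$ be such a bridge. At the base point, $\mathcal P_\dagger$ is a free graded module of rank one on which $Q_H$ acts trivially. The differential of this action is $\theta(\mathcal D)-\theta(\mathcal D')$, so the two values agree.

For the converse we use the construction of [LP, Section 3.3]. Its input is a finite-dimensional $\mathcal W$-module $V$ with a compatible projective action of $Q_H$. Its output is a graded $G$-equivariant sheaf of algebras with a quantum comoment map, deforming $G\times^H\operatorname{End}(V)$. This sheaf consists of the flat sections of a homogeneous jet bundle. The fiber of the jet bundle is the completed tensor product of a formal Weyl algebra with $\operatorname{End}(V)[[\hbar]]$.

Take $V=\eta\oplus\eta'$. Since $\mathfrak q$ acts on $V$ by scalars, we may take the trivial projective action. The two projections of $V$ commute with $\mathcal W$ and $Q_H$, so they define flat invariant idempotents. The diagonal blocks are the quantizations attached to $\eta$ and $\eta'$ in [L1]. An off-diagonal block is the required bridge. ∎

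### 4.3. Extension from codimension $2$

**Proposition 4.2.** *Let $\mathcal P$ be an equivariant bridge on $\widetilde{\mathbb O}$, and let $x$ run over the points of the codimension $2$ orbits of $X$.*

1. *The bridge $\mathcal P$ is algebraic if and only if all $\mathcal P_x$ are algebraic.*
2. *If $I_\infty(\mathcal P_x)=\mathbb C[\Sigma_x]$ for all $x$, then $I_\infty(\mathcal P)=\mathbb C[X]$.*

*Proof.* If $\mathcal P$ is algebraic, then $I_\infty(\mathcal P)|_{\mathcal S}$ has finite codimension in $\mathbb C[\mu^{-1}(\mathcal S)]$. So all $\mathcal P_x$ are algebraic by (3).

For the converse, let $\partial=X\setminus\widetilde{\mathbb O}$ and
$$\mathcal H=H^1(\widetilde{\mathbb O},\mathcal O)=H^2_\partial(\mathcal O_X).$$
Since $H^i_\partial(\mathcal O_X)=0$ for $i<2$, we have $H^0_{Z'}(\mathcal H)=H^2_{Z'}(\mathcal O_X)$ for every closed $Z'\subset\partial$. As $X$ is Cohen–Macaulay, this group vanishes when $Z'$ has codimension at least $3$. So, as an $S(\mathfrak g)$-module, $\mathcal H$ is supported on $\overline{\mathbb O}\setminus\mathbb O$, and its associated subvarieties are closures of codimension $2$ orbits. Let $Z\subset\overline{\mathbb O}$ be the union of the orbits of codimension at least $4$. Then $H^0_Z(\mathcal H)=0$.

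Assume that all $\mathcal P_x$ are algebraic. By (3) and equivariance, there is $n_0$ such that $I_n/I_{n+1}$ is supported on $Z$ for all $n\ge n_0$. By Lemma 2.1, the submodule $K=K_{n_0}\subset\mathcal H$ is finitely generated, and for $n\ge n_0$ we have
$$K_n/K\subset H^0_Z(\mathcal H/K)\hookrightarrow H^1_Z(K).$$
Every associated subvariety of $K$ meets $Z$ in codimension at least $2$. Hence $\Gamma(\overline{\mathbb O}\setminus Z,K)$ is finitely generated [EGA, Section 5.11], and so is its quotient $H^1_Z(K)$.

The chain $K_n$ therefore stabilizes. By Lemma 2.1, so does the chain $I_n$. Thus $\mathbb C[X]/I_\infty$ has a finite filtration by subquotients of $\mathcal H$, and $\mathcal P$ is algebraic.

Under the assumption of (2) we may take $n_0=1$. Then all $K_n$ lie in $H^0_Z(\mathcal H)=0$, and $I_\infty=\mathbb C[X]$. ∎

## 5. Lift to the normalization

### 5.1. The local parameter

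Let $\mathcal D$ be an algebraic quantization of a punctured Kleinian singularity $U$. Let $\nu(\mathcal D)\subset\mathfrak h$ be the set of all $\nu$ for which there is an algebraic bridge between $\mathcal D$ and $\mathcal D_\nu$.

**Proposition 5.1.** *The set $\nu(\mathcal D)$ is a single $W^a$-orbit. A bridge between algebraic quantizations $\mathcal D$ and $\mathcal D'$ is algebraic if and only if $\nu(\mathcal D)=\nu(\mathcal D')$.*

*Proof.* Theorem 3.2 gives an algebraic invertible bimodule between $\mathcal D$ and some $\mathcal D_\nu$. Since $\operatorname{Pic}\widetilde\Sigma\to\operatorname{Pic}U$ is surjective, tensoring with a translation bimodule and shifting the grading turns it into a bridge. So $\nu(\mathcal D)$ is nonempty. It is $W$-stable by Proposition 2.2(1). It is $\Lambda$-stable because translation bimodules for $\varpi\in\Lambda$ are bridges, up to a shift.

Let $\nu,\nu'\in\nu(\mathcal D)$. We show that $\nu\in W^a\nu'$, and may assume that $\Delta\neq1$. Following an idea of [L4], realize $\Sigma$ as the subregular slice in the nilpotent cone of the corresponding simply laced Lie algebra.

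For the regular orbit we have $\mathfrak q=0$. So Proposition 4.1 gives an equivariant bridge $\mathcal P$ between the microlocalizations of $\mathcal U_\nu$ and $\mathcal U_{\nu'}$. Its restriction to the slice is a bridge between $\mathcal D_\nu$ and $\mathcal D_{\nu'}$. This restriction is algebraic by Corollary 3.4.

Here the gradings must be compared. If the two coordinates of $\mathbb C^2$ have equal weights, the grading on $\Sigma$ is the Kazhdan grading. Otherwise $\Sigma$ has type $A$, and its grading is the Kazhdan grading twisted by a cocharacter of the centralizer of the triple in the adjoint group. The sheaves involved are equivariant for this centralizer, so they carry the twisted grading as well. Neither the periods nor the spaces $I_n$ depend on which grading is used.

By Proposition 4.2, $\mathcal P$ is algebraic. Its sections give a nonzero Harish-Chandra $\mathcal U_\nu$-$\mathcal U_{\nu'}$-bimodule whose adjoint weights lie in $\Lambda$. This bimodule receives a nonzero map from $E\otimes\mathcal U_{\nu'}$, for a finite-dimensional module $E$ with weights in $\Lambda$. By Kostant's theorem [Ko], the left central character has the form $\nu'+\varpi$ for a weight $\varpi$ of $E$. Thus $\nu\in W^a\nu'$.

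The last assertion follows from Lemma 3.1 and Corollary 3.4. ∎

### 5.2. Monodromy

Let $x$ lie in a codimension $2$ orbit of $X$, and attach $\mathfrak h_x$ and $W_x^a$ to $\Sigma_x$. If $x$ is a smooth point, then $\mathfrak h_x=0$. The remaining codimension $2$ orbits are the open orbits in the codimension $2$ leaves.

The stabilizer $Q'_x$ acts on $\Sigma_x$. It acts on $\mathfrak h_x$ through a group $F_x$ of diagram automorphisms. This group is the monodromy group of the leaf. Indeed, $G\times^{Q'_x}\Sigma_x\to X$ is smooth, $G/Q'_x\to Gx$ has contractible fibers, and $\pi_1(Gx)$ surjects onto the fundamental group of the leaf. So the summand of $\mathfrak P$ attached to $x$ is $\mathfrak h_x^{F_x}$.

**Lemma 5.2.** *The set $(\mathfrak h_x/W^a_x)^{F_x}$ is an affine space of dimension $\dim\mathfrak h_x^{F_x}$, and $\mathfrak h_x^{F_x}$ maps onto it.*

*Proof.* We drop the index $x$. The quotient of the torus $\mathfrak h/\Lambda$ by $W$ is an affine space. Its coordinates are the orbit sums of the fundamental weights, and $F$ permutes them. The fixed locus is therefore an affine space of dimension $\dim\mathfrak h^F$. The quotient map is finite, so the image of the subtorus $\mathfrak h^F/\Lambda^F$ is closed and has the same dimension. It is contained in the fixed locus, and hence equals it. ∎

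### 5.3. Proof of Theorem 1

Choose one point $x$ in each codimension $2$ orbit of $X$. Let $A$ be an orbital algebra with cover $\widetilde{\mathbb O}$. By Proposition 4.2, the quantization $\mathcal D_{A,x}$ is algebraic. It is $Q'_x$-equivariant, and periods are natural with respect to automorphisms of $\widetilde\Sigma_x$. So the orbit $\nu(\mathcal D_{A,x})$ is $F_x$-stable. We can now state the refined form of Theorem 1.

**Theorem 5.3.** *Put*
$$\operatorname{inv}(A)=\big(\theta(\mathcal D_A),\ (\nu(\mathcal D_{A,x}))_x\big)\in(\mathfrak q^*)^{Q_H}\times\prod_x(\mathfrak h_x/W^a_x)^{F_x}.$$
*Two orbital algebras with cover $\widetilde{\mathbb O}$ are linked if and only if they have the same invariant. Every point of the right-hand side is the invariant of some $\mathcal A_\lambda$.*

*Proof.* By Proposition 4.1, an equivariant bridge between $\mathcal D_A$ and $\mathcal D_{A'}$ exists exactly when the values of $\theta$ agree. By Propositions 4.2 and 5.1, such a bridge is algebraic exactly when all the local parameters agree. Together with Section 2.2, this proves the first assertion.

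By Proposition 2.2(3), the local parameter of $\mathcal A_\lambda$ at $x$ is $W^a_x\lambda_x$. By Lemma 5.2, we can choose the components $\lambda_x$ so that these orbits take any prescribed values. Fix such a choice, and consider the map
$$\tau:\mathfrak P_0\to(\mathfrak q^*)^{Q_H},\qquad \lambda_0\mapsto\theta(\mathcal D_{\mathcal A_\lambda}).$$
It remains to show that $\tau$ is surjective.

The map $\tau$ is polynomial. Indeed, apply $\bullet_\dagger$ at $e$ to the universal quantization over $\mathbb C[\mathfrak P]$. The result is a direct sum of copies of $\mathbb C[\mathfrak P]$, indexed by $\mu^{-1}(e)$, and it receives a homomorphism from $\mathcal W$.

The source and target of $\tau$ have the same dimension. The complement of $\widetilde{\mathbb O}$ in $X^{reg}$ has codimension at least $2$, and $G$ is simply connected and semisimple. Therefore
$$\mathfrak P_0=H^2(G/H,\mathbb C)\cong(\mathfrak q^*)^{Q_H}.$$

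Finally, $\tau$ is injective. Suppose that $\lambda$ and $\lambda'$ have the same components $\lambda_x$ and the same value of $\theta$. Let $\mathcal P$ be the bridge given by Proposition 4.1. Each $\mathcal P_x$ is a bridge between isomorphic full quantizations, so $I_\infty(\mathcal P_x)=\mathbb C[\Sigma_x]$ by Lemma 3.3. By Proposition 4.2(2), $I_\infty(\mathcal P)=\mathbb C[X]$. A lift of $1$ then freely generates $\Gamma(\mathcal P)$ on both sides. This gives an isomorphism of quantizations $\mathcal A_\lambda\cong\mathcal A_{\lambda'}$, and so $\lambda_0=\lambda_0'$.

By the Ax–Grothendieck theorem, an injective polynomial map between affine spaces of the same dimension is surjective. ∎

Theorem 5.3 and Lemma 5.2 give part (2) of Theorem 1. They also give an algebraic equivariant bridge $\mathcal P$ between $\mathcal D_A$ and some $\mathcal D_{\mathcal A_\lambda}$. Put $P=\Gamma(\mathcal P)/(\hbar-1)$. As in the proof of Theorem 3,
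$$\operatorname{End}_{\mathcal A_\lambda}(P)=\Gamma(\mathcal D_A)/(\hbar-1).$$
The associated graded of this algebra lies between $\operatorname{gr}A$ and $\mathbb C[X]$. Since $\mathbb C[X]/\operatorname{gr}A$ is supported on $\overline{\mathbb O}\setminus\mathbb O$, part (1) follows. ∎

## 6. One-dimensional representations of $W$-algebras

### 6.1. Proof of Theorem 2

Let $\eta$ be a character of $\mathcal W$, and let $I$ be its Losev–Premet ideal. The character $\eta$ defines a Hamiltonian quantization $\mathcal D$ of the universal cover of $\mathbb O$. By the construction in [L1], $I$ is the kernel of $\mathcal U\to\Gamma(\mathcal D)/(\hbar-1)$.

Give $A=\mathcal U/I$ the induced filtration. Then $\operatorname{gr}A$ is a subalgebra of the ring of functions on the universal cover. So $A$ is orbital, and its cover $\widetilde{\mathbb O}$ is a cover of $\mathbb O$. By Theorem 1, some bimodule $P$ links $A$ to a quantization $\mathcal A_\lambda$ of $\mathbb C[\widetilde{\mathbb O}]$.

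Let $I_\lambda$ be the kernel of $\mathcal U\to\mathcal A_\lambda$. It is a primitive ideal with associated variety $\overline{\mathbb O}$. The Harish-Chandra bimodule $P$ has finite length and associated variety $\overline{\mathbb O}$. Choose a composition factor with the same associated variety. Its left and right annihilators are primitive ideals containing $I$ and $I_\lambda$, and their associated variety is $\overline{\mathbb O}$. A proper quotient of a primitive quotient of $\mathcal U$ has smaller Gelfand–Kirillov dimension. So these annihilators are $I$ and $I_\lambda$.

By [LMM, Chapter 7 and Section 8.1], the cover $\widetilde{\mathbb O}$ is birationally induced from a birationally rigid cover for a Levi subalgebra $\mathfrak l$, and $\mathfrak P\cong(\mathfrak l/[\mathfrak l,\mathfrak l])^*$. Under this identification, $I_\lambda$ is induced from the unipotent ideal of that cover, twisted by $\lambda$. ∎

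In particular, the central character of every $1$-dimensional representation of $\mathcal W$ is congruent, modulo the weight lattice, to the central character of one of these induced ideals.

### 6.2. Scope of the results

Theorem 5.3 classifies linkage classes. It does not list the individual algebras in a class, and Remark 1.1 shows that there can be infinitely many of them.

There are also completely prime Dixmier algebras that are not orbital. Premet's examples, discussed in [LP], correspond to $\mathcal W$-modules of dimension greater than one. They quantize Azumaya algebras on $\widetilde{\mathbb O}$. Treating them by the present method would require an analogue of Theorem 3.2 in higher rank, which we have not proved.
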